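\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Rk}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
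\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}

\title[The relative $h$-principle for hyperbolic and stable distributions]{The relative $h$-principle for hyperbolic distributions of corank 2 and stable distributions of step 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Convex integration along generic hyperplanes is combined with holonomic approximation to prove the relative $h$-principle for hyperbolic distributions of corank 2 in every even rank. This was conjectured by Mart\'inez-Aguinaga, del Pino and Zelenko, and was known only in rank 4. The result persists when the cross-ratios of the roots of the Pfaffian are confined to an arbitrarily small open set, and it yields a topological existence criterion. The same method gives the $h$-principle, in every rank and corank, for each class of step 2 distributions which is defined by an open orbit and is not fat. The proofs rest on a criterion which only asks for ampleness along one flag at each point of the relation.
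\end{abstract}
\maketitle

\section{Introduction}

Contact structures violate the $h$-principle \cite{Ben}, whereas even-contact structures obey it \cite{McD}. Mart\'inez-Aguinaga and del Pino \cite{MP} asked on which side the other maximally non-involutive distributions fall. They introduced convex integration with avoidance, and used it to prove the $h$-principle for hyperbolic distributions of rank 4 in dimension 6. Jointly with Zelenko, they conjectured \cite[\S1.4]{MP} that in corank 2 the $h$-principle holds for maximally non-involutive distributions of odd rank, and for hyperbolic distributions of every even rank. Jovanovic and Zelenko \cite{JZ} recently settled the odd rank case, by showing that the relation is ample. They also showed that in even rank the relations prescribing the number of real roots of the Pfaffian are never ample. This paper proves the even rank case of the conjecture, and then treats higher corank. We first fix notation.

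For a fixed corank $c\ge1$, put
\[
S_k=\Hom(\Lambda^2\R^k,\R^c)\qquad\text{and}\qquad G_k=\GL(k;\R)\times\GL(c;\R).
\]
Elements of $S_k$ are called \emph{symbols}, and a \emph{class} is a non-empty, open, $G_k$-invariant subset $U\subseteq S_k$. A distribution $\xi$ of rank $k$ on a $(k+c)$-manifold $M$ has a curvature $\Om_\xi:\Lambda^2\xi\to TM/\xi$, given by $\Om_\xi(X,Y)=[X,Y]\bmod\xi$. A \emph{formal $U$-distribution} is a pair $(\xi,\Om)$, where $\Om:\Lambda^2\xi\to TM/\xi$ is a bundle map whose matrix at each point lies in $U$. If $\Om=\Om_\xi$, the pair is \emph{holonomic} and $\xi$ is called a \emph{$U$-distribution}. The relative $h$-principle for $U$ (Definition \ref{hp}) says that families of formal $U$-distributions can be made holonomic, relative to closed sets and by a $C^0$-small change of the distributions. It implies that, on a closed manifold, the inclusion of $U$-distributions into formal $U$-distributions is a weak homotopy equivalence.

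A symbol $z$ determines 2-forms $z_\la=\la\circ z$, for $\la\in(\R^c)^*$. It is \emph{fat} if $z_\la$ is non-degenerate for all $\la\ne0$. If $c=2$ and $k=2m$, the Pfaffian $\Pf_z(\la)$ of $z_\la$ is a binary form of degree $m$. The fat, or elliptic, symbols are those for which it has no real root; the hyperbolic case is the one in which it has simple real roots. One may or may not require the non-real roots to be simple too, and the main theorem covers both conventions.

\begin{Thm}\label{main}
Let $c=2$. Each of the following classes satisfies the relative $h$-principle.
\begin{enumerate}
\item The class $\cH(m,r)\subset S_{2m}$ of symbols whose Pfaffian has exactly $r$ roots in $\R\mathrm P^1$, all simple. Here $1\le r\le m$ and $r\equiv m \pmod 2$.
\item The class $\cK(l,d)\subset S_{2l+1}$ of symbols $z$ which have Kronecker index at least $d$ (see \S\ref{pencils}) and for which $z_\la$ has rank $2l$ for every real $\la\neq0$. Here $1\le d\le l$ and $d\equiv l\pmod 2$.
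\item Any class $U\subset S_{2m}$ such that, for all $z\in U$, the Pfaffian $\Pf_z$ has $m$ distinct roots in $\C\mathrm P^1$, at least one of them real.
\end{enumerate}
\end{Thm}

The case $\cH(2,2)$ is the theorem of \cite{MP}, and the case $\cK(l,l)$ is the theorem of \cite{JZ}; neither is used in the proof. Part (3) goes beyond the conjecture: for $m\ge4$ the roots have cross-ratios, and $U$ may confine these to an arbitrarily small open set. One consequence is the following existence criterion.

\begin{Cor}\label{exist}
Let $m=r+2s$ with $r\geq1$. Let $U\subset S_{2m}$ be a class of corank 2 symbols whose Pfaffians have $m$ distinct roots, exactly $r$ of them real. A $(2m+2)$-manifold $M$ carries a $U$-distribution provided that
\[
TM\cong\underline{\R}^2\oplus L_1\oplus\dots\oplus L_r\oplus E_1\oplus\dots\oplus E_s
\]
for some complex line bundles $L_i$ and some complex rank 2 bundles $E_j$ with structure group $\SU(2)$. If $M$ is simply connected, this condition is also necessary.
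\end{Cor}

This applies, for example, to parallelisable manifolds, and to the product of $T^2$ with $r$ oriented surfaces and $s$ K3 surfaces.

In arbitrary corank, call a class \emph{stable} if it is a single $G_k$-orbit of surjective symbols. Such classes correspond to the rigid Carnot algebras of step 2 \cite{AM}, and are the analogue for distributions of stable forms.

\begin{Thm}\label{stable}
In every rank and corank, a stable class which is not fat satisfies the relative $h$-principle.
\end{Thm}

Besides the cases mentioned above, this was known for $c=\binom k2$, where the condition is merely that the distribution have step 2 \cite{MP}. The new cases include split quaternionic contact structures on 7-manifolds, and the stable classes of ranks 4 and 5 on 8- and 9-manifolds. The only stable classes left out are contact structures, elliptic distributions of rank 4 in dimension 6, and quaternionic contact structures in dimension 7 (Remark \ref{fatlist}). Fat distributions are not considered here; see \cite{FPZ} for evidence that they are rigid.

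The strategy is adapted from Mayther's proof of the $h$-principle for closed $\SL(3;\R)^2$ 3-forms \cite{May}, which builds on \cite{MP}. There, a form determines two subspaces $E_\pm$, and ampleness fails precisely for the hyperplanes containing one of them. One integrates along the remaining, generic, hyperplanes, and preserves genericity by deleting `macilent' sets, of codimension at least 2. For a corank 2 symbol, the kernels of the degenerate forms $z_\la$ play the part of $E_\pm$. The avoidance templates of \cite{MP,May} require control of arbitrary finite configurations of hyperplanes, and the main new step here removes this requirement. Holonomic approximation reduces the problem to cells on which the formal solution is almost constant, as is usual in existence theorems such as \cite{BEM,CPPP}. On each cell, a single generic flag then suffices (Theorem \ref{criterion}). The flags are constructed by induction on the rank in \S\S\ref{sec5}--\ref{sec7}.

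\section{Preliminaries}

\subsection{The relative $h$-principle}

Manifolds have no boundary, but need not be compact or orientable. Families parametrised by the disc $D^q$ are smooth in all variables.

\begin{Defn}\label{hp}
A class $U$ satisfies the \emph{relative $h$-principle} if the following holds. Let $M$ be a $(k+c)$-manifold, let $A\subseteq M$ be closed and let $q\ge0$. Let $(\xi,\Om)$ be a $D^q$-family of formal $U$-distributions which is holonomic near $Z=(\partial D^q\times M)\cup(D^q\times A)$, and let $\mathscr N$ be an open neighbourhood of the graph of $\xi$ in $D^q\times\Gr_k(TM)$. Then $(\xi,\Om)$ is homotopic to a holonomic family, through families of formal $U$-distributions which agree with $(\xi,\Om)$ near $Z$ and whose distributions have graphs in $\mathscr N$.
\end{Defn}

\subsection{Slices and ample sets}

An open subset of an affine space is \emph{ample} if each of its components has the whole space as its convex hull. The empty set is ample. Ampleness and connectedness both pass to preimages under linear surjections. The complement of finitely many affine subspaces of codimension at least 2 is connected and ample; this is the simplest case of the lemma on macilent sets in \cite[\S4]{May}.

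Let $\theta^1,\dots,\theta^k$ be dual to the standard basis $e_1,\dots,e_k$ of $\R^k$. Write $\pi_j:S_k\to S_j$ for restriction to $\langle e_1,\dots,e_j\rangle$, and abbreviate $\pi=\pi_{k-1}$. Regard $G_{k-1}$ as a subgroup of $G_k$ fixing $e_k$. The \emph{slice} of $U\subseteq S_k$ over $\si\in S_{k-1}$ is
\[
U_\si=\{\nu\in(\R^{k-1})^*\otimes\R^c\mid\si+\nu\wedge\theta^k\in U\}.
\]
As in \cite{May2}, ampleness of slices will often be deduced from symmetry.

\begin{Lem}\label{average}
Let $U\subseteq S_k$ be a class, let $C$ be a component of $U_\si$, and let $\Gamma$ be the identity component of the stabiliser of $\si$ in $G_{k-1}$. Then $C$ is $\Gamma$-invariant. If the average of some point of $C$ over some compact subgroup of $\Gamma$ is zero, then $\Conv(C)$ is the whole space.
\end{Lem}

\begin{proof}
The connected group $\Gamma$ acts linearly and preserves $U_\si$, so it preserves $C$. Rescaling $e_k$ shows in the same way that $C$ is a cone. The average of a point over a compact group lies in the convex hull of its orbit. Hence $\Conv(C)$ is an open cone containing $0$.
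\end{proof}

Write $\cP_d$ for the space of real binary forms of degree $d$.

\begin{Lem}\label{binary}
\begin{enumerate}
\item If $\mathcal V\subset\cP_d$ is open and $\GL_+(2;\R)$-invariant, and each of its elements has a simple real root, then $\mathcal V$ is ample.
\item If $1\le r\le d$ and $r\equiv d\pmod2$, the set $\cP_d^{\,r}$ of forms with exactly $r$ real roots, all simple, is non-empty, connected and ample.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) A component $C$ of $\mathcal V$ is $\GL_+(2;\R)$-invariant, and in particular is a cone. Any $P\in C$ changes sign, say $P(\la_+)>0>P(\la_-)$. Let $\ell$ be a linear form. The endomorphisms $\la\mapsto\ell(\la)\la_\pm$ lie in the closure of $\GL_+(2;\R)$, so $P(\la_\pm)\ell^d\in\overline C$, and thus $\pm\ell^d\in\overline C$. The powers $\ell^d$ span $\cP_d$. So the convex set $\Conv(C)$ is dense, and hence equals $\cP_d$.

(2) An element of $\cP_d^{\,r}$ is the product of a positive definite form and $r$ pairwise independent real linear forms. Deform the first factor linearly to $|\la|^{d-r}$, and move the real roots, without collisions, to equally spaced positions. This joins the given form to one of $\pm|\la|^{d-r}\operatorname{Re}(\la_1+i\la_2)^r$. These two forms are joined by rotating through the angle $\pi/r$. Ampleness follows from (1).
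\end{proof}

\subsection{Pencils of 2-forms}\label{pencils}

The contents of this subsection are classical \cite[Ch.\ XII]{Gan}, \cite{Gau}; short proofs are included. For $z\in S_{2m}$ and $\si\in S_{2l+1}$, define a form $\Pf_z$ of degree $m$ and a vector-valued form $v_\si$ of degree $l$ by
\[
\frac{z_\la^m}{m!}=\Pf_z(\la)\,\theta^1\wedge\dots\wedge\theta^{2m},\qquad
\frac{\si_\la^l}{l!}=\iota_{v_\si(\la)}\big(\theta^1\wedge\dots\wedge\theta^{2l+1}\big).
\]
Here $\la$ may be complex. The vector $v_\si(\la)$ is non-zero exactly when $\si_\la$ has rank $2l$, and it then spans $\ker\si_\la$. Expanding the wedge powers gives
\begin{align}
\Pf_z(\la)&=\nu_\la\big(v_\si(\la)\big)&&\text{if }z=\si+\nu\wedge\theta^{2m},\label{up}\\
\Pf_{\pi(\si)}(\la)&=\theta^{2l+1}\big(v_\si(\la)\big)&&\text{if }\si\in S_{2l+1}.\label{down}
\end{align}

For the rest of this subsection, let $c=2$. If $v_\si\not\equiv0$, write $v_\si=f_\si u_\si$, where the real binary form $f_\si$ is a greatest common divisor of the components of $v_\si$. The \emph{Kronecker index} of $\si$ is $\ind\si=\deg u_\si=l-\deg f_\si$.

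\begin{Lem}\label{index}
Let $d=\ind\si$. The linear maps
\[
(\R^{2l+1})^*\to\cP_d,\quad\theta\mapsto\theta(u_\si(\la)),\qquad\text{and}\qquad
(\R^{2l+1})^*\otimes\R^2\to\cP_{d+1},\quad\nu\mapsto\nu_\la(u_\si(\la)),
\]
are surjective.
\end{Lem}

\begin{proof}
Write $u_\si=\sum_{i=0}^du_i\la_1^{d-i}\la_2^i$ and $\si_\la=\la_1\si^1+\la_2\si^2$, and view 2-forms as maps from vectors to covectors. Let $E$ be the span of the $u_i$, and let $e=\dim E$. The identity $\si_\la u_\si(\la)=0$ reads
\[
\si^1u_0=0,\qquad\si^1u_i=-\si^2u_{i-1}\quad(1\le i\le d),\qquad\si^2u_d=0.
\]
Thus $\si^1E=\si^2E$; call this space $E'$. As $u_\si$ has no root, $u_0\neq0$, and so $\dim E'\le e-1$. For generic $\la$ the map $\si_\la:E\to E'$ has 1-dimensional kernel, so $\dim E'=e-1$. The maximal minors of this map form a non-zero polynomial solution $u$ of $\si_\la u(\la)=0$, of degree $e-1$. The components of $u_\si$ are coprime, so $u$ is a polynomial multiple of $u_\si$. Hence $e\ge d+1$, that is, the $u_i$ are independent. This proves the first claim. The second follows because $\la_1\cP_d+\la_2\cP_d=\cP_{d+1}$.
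\end{proof}

In particular, $\ind\si+1$ is the rank of the map $\theta\mapsto\theta(v_\si)$, and it follows that $\cK(l,d)$ is open. For $\si\in\cK(l,d)$ the form $f_\si$ has no real root, so $\ind\si\equiv l\pmod 2$. We also put $\cK(0,0)=S_1=\{0\}$, where $v_\si=e_1$ and $\ind\si=0$.

If $\la$ is a simple root of $\Pf_z$, then $z_\la^{m-1}\ne0$, and so $\ker z_\la$ is 2-dimensional.

\begin{Lem}\label{normal}
Suppose that $\Pf_z$ is a non-zero multiple of $\ell_1\cdots\ell_m$, where the $\ell_i$ are pairwise independent complex linear forms. Let $N_i\subset\C^{2m}$ be the kernel of $z_\la$ at the root of $\ell_i$. Then $\C^{2m}=\bigoplus_iN_i$ and $z_\la=\sum_i\ell_i(\la)\,\omega_i$, where $\omega_i$ is an area form on $N_i$. Two such symbols with the same roots lie in the same $\GL(2m;\R)$-orbit.
\end{Lem}

\begin{proof}
Choose a basis $\mu,\mu'$ of $\C^2$ with $z_\mu$ non-degenerate. The planes $N_i$ are eigenspaces of $z_\mu^{-1}z_{\mu'}$ for $m$ distinct eigenvalues, so their direct sum is $\C^{2m}$. For $i\ne j$, the planes $N_i$ and $N_j$ are orthogonal for two independent values of $\la$, and hence for all $\la$. The restriction of $z_\la$ to $N_i$ is linear in $\la$, is not identically zero, and vanishes at the root of $\ell_i$. This gives the formula.

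Now normalise the $\ell_i$ to be real or to occur in conjugate pairs. Choose bases of the $N_i$ of area 1, which are correspondingly real or conjugate. Given two symbols with the same $\ell_i$, the map matching these bases carries one symbol to the other and commutes with conjugation.
\end{proof}

\subsection{Two standard tools}

The first tool is the relative holonomic approximation theorem. Distances refer to auxiliary metrics.

\begin{Thm}[{\cite[Thm.\ 3.1.1 and the remarks following it]{EM}}]\label{HAT}
Let $Y\to W$ be a fibre bundle, with first jet bundle $Y^{(1)}$. Let $\Sigma_0\subseteq\Sigma$ be subcomplexes of positive codimension in a smooth triangulation of $W$. Let $F$ be a section of $Y^{(1)}$ which is holonomic near $\Sigma_0$, and let $\varepsilon,\delta$ be positive continuous functions on $W$. Then there are a $\delta$-small (in the $C^0$ sense) diffeotopy $h_t$ of $W$, fixed near $\Sigma_0$, and a holonomic section $\widetilde F$ over a neighbourhood of $h_1(\Sigma)$, which is $\varepsilon$-close to $F$ and equals $F$ near $\Sigma_0$.
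\end{Thm}

The second is the lemma on families of loops which underlies convex integration; see \cite[\S2.4]{Gro}, \cite[Ch.\ 2]{Spr} and \cite{DMN}.

\begin{Lem}\label{loops}
Let $W_0$ be a manifold, $E$ a finite-dimensional vector space and $\mathscr O\subseteq W_0\times E$ an open set, with fibres $\mathscr O_w$. Let $b,g:W_0\to E$ be smooth maps which agree outside a compact set. Suppose, for all $w$, that $b(w)\in\mathscr O_w$ and that $g(w)$ lies in the convex hull of the component of $\mathscr O_w$ containing $b(w)$. Then there is a smooth family $\gamma_\tau(w,t)\in\mathscr O_w$, where $\tau\in[0,1]$ and $t\in\R/\mathbb Z$, such that:
\begin{enumerate}
\item $\gamma_\tau(w,t)=b(w)$ if $\tau=0$, and also if $w$ lies outside some compact set;
\item $\int_0^1\gamma_1(w,t)\,dt=g(w)$ for all $w$.
\end{enumerate}
\end{Lem}

\section{Formulating the $h$-principle for distributions as a differential relation}\label{relation}

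Let $W=\operatorname{int}(D^q)\times M$, and let $Y\to W$ be the bundle whose fibre over $(s,p)$ is $\Gr_k(T_pM)$. Sections of $Y$ are families of distributions. In local coordinates $(x,y)\in\R^k\times\R^c$ on $M$, call a $k$-plane \emph{graphical} if it is transverse to the $y$-directions. A family of graphical distributions has a unique frame of the form
\[
X_i=\partial_{x_i}+\sum_{\mu=1}^ca_i^\mu(s,x,y)\,\partial_{y_\mu},\qquad i=1,\dots,k.
\]
Write $a_i=(a_i^\mu)_\mu\in\R^c$ and $a=(a_1,\dots,a_k)$. In the frames $X_i$ and $\partial_{y_\mu}$, the curvature is the $S_k$-valued function $\Om(a)$ with entries
\begin{equation}\label{curv}
\Om(a)_{ij}=X_ia_j-X_ja_i.
\end{equation}
Thus a jet in $Y^{(1)}$ with underlying plane $\xi\subset T_pM$ has a well-defined curvature in $\Hom(\Lambda^2\xi,T_pM/\xi)$. For fixed $\xi$, equation \eqref{curv} shows that the map from jets to curvatures is affine and surjective.

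Let $\mathscr R(U)\subseteq Y^{(1)}$ be the open set of jets whose curvature has its matrix in $U$. A section of $\mathscr R(U)$ induces a family of formal $U$-distributions, which is holonomic wherever the section is. Conversely, let $(\xi,\Om)$ be a family of formal $U$-distributions. Choose along $\xi$ a smooth right inverse $\rho$ to the linear part of the curvature map. Then
\begin{equation}\label{lift}
F=j^1\xi+\rho(\Om-\Om_\xi)
\end{equation}
is a section of $\mathscr R(U)$ which induces $(\xi,\Om)$, and which is holonomic on every open set where $(\xi,\Om)$ is.

\begin{Rk}
The failure of ampleness observed in \cite{MP,JZ} can be read off from \eqref{up}. Let $z\in\cH(m,r)$, and suppose that $\R^{2m-1}$ contains $\ker z_{\la_0}$ for a real root $\la_0$. Put $\si=\pi(z)$. Then $v_\si(\la_0)=0$, so $\la_0$ is a root, necessarily simple, for every point of the slice $\cH(m,r)_\si$. The derivative of the Pfaffian at $\la_0$ is therefore a linear function of $\nu$ with no zero on the slice, and each component lies in a half-space. Such hyperplanes must be avoided.
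\end{Rk}

\section{Avoidance along a flag}

\begin{Defn}
An open set $V\subseteq S_k$ is \emph{flag-ample} if $V\cap\pi_j^{-1}(\si)$ is ample in $\pi_j^{-1}(\si)$ for all $1\le j<k$ and all $\si\in S_j$. A class $U$ is \emph{admissible} if every $G_k$-orbit in $U$ meets a flag-ample open subset of $U$.
\end{Defn}

A flag-ample set need not be invariant. In practice it consists of those symbols in $U$ for which the standard flag is generic. Note that $S_1$ is flag-ample.

\begin{Prop}\label{local}
Let $V\subseteq S_k$ be flag-ample and let $W_0\subseteq\R^q\times\R^k\times\R^c$ be open. Let $a:W_0\to(\R^c)^k$ and $\Om:W_0\to V$ be smooth, with $\Om=\Om(a)$ outside a compact set. Then there is a compactly supported homotopy of such pairs from $(a,\Om)$ to a pair $(a',\Om')$ with $\Om'=\Om(a')$. Throughout the homotopy, the first entry can be kept uniformly as close to $a$ as desired.
\end{Prop}

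\begin{proof}
This is Gromov's coordinate-by-coordinate scheme. Suppose that $\pi_{j-1}\Om=\pi_{j-1}\Om(a)$, which is automatic for $j=2$. We construct a homotopy of the required kind after which $\pi_j\Om=\pi_j\Om(a)$. Taking $j=2,\dots,k$ in turn proves the proposition.

For each $w\in W_0$, the points $b(w)=\Om(w)$ and $g(w)=\Om(a)(w)$ lie in the same fibre of $\pi_{j-1}$, and $V$ meets this fibre in an ample set. Identify each such fibre with $\ker\pi_{j-1}$ by taking the remaining matrix entries. Lemma \ref{loops} then gives loops $\gamma_\tau(w,t)\in V$ and a compact set $L\subset W_0$ such that
\[
\gamma_0=\Om,\qquad\pi_{j-1}\gamma_\tau=\pi_{j-1}\Om(a),\qquad\int_0^1\gamma_1\,dt=\Om(a),\qquad\gamma_\tau=\Om=\Om(a)\text{ outside }L.
\]
For $i<j$, the function
\[
\phi_i(w,t)=\int_0^t\big(\gamma_1(w,t')_{ji}-\Om(a)(w)_{ji}\big)\,dt'
\]
is 1-periodic in $t$ and vanishes for $w\notin L$. For a large integer $n$, set
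\[
a_i'(w)=a_i(w)+\tfrac1n\,\phi_i(w,nx_j)\quad(i<j),\qquad a_i'=a_i\quad(i\ge j).
\]
The difference $a'-a$ and all of its first derivatives are uniformly $O(1/n)$, with the exception of
\[
\partial_{x_j}(a_i'-a_i)=\gamma_1(w,nx_j)_{ji}-\Om(a)_{ji}+O(1/n),\qquad i<j.
\]
Substitution into \eqref{curv} gives $\pi_j\Om(a')=\pi_j\gamma_1(w,nx_j)+O(1/n)$.

Define $\Om'(w)$ by taking $\gamma_1(w,nx_j)$ and replacing the entries having both indices at most $j$ by those of $\Om(a')(w)$. Then $\pi_j\Om'=\pi_j\Om(a')$. The set $\gamma_1(L\times\R/\mathbb Z)$ is a compact subset of $V$ which does not depend on $n$. So, for large $n$, the segment from $\gamma_1(w,nx_j)$ to $\Om'(w)$ lies in $V$. Join $\Om$ to $\Om'$ by following first $\tau\mapsto\gamma_\tau(w,nx_j)$ and then this segment, and join $a$ to $a'$ linearly. Nothing changes outside $L$.
\end{proof}

\begin{Thm}\label{criterion}
Every admissible class satisfies the relative $h$-principle.
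\end{Thm}

\begin{proof}
Let $(\xi,\Om)$, $Z$ and $\mathscr N$ be as in Definition \ref{hp}. Choose a closed neighbourhood $Z'$ of $Z$ contained in an open set $O$ on which the family is holonomic. It suffices to construct a homotopy over $W$ which is constant on $Z'\cap W$. Let $F$ be the section \eqref{lift}.

\emph{Choice of flags.} Let $w=(s,p)\in W$. Since $U$ is admissible, there are bases of $\xi_w$ and $T_pM/\xi_w$ in which the matrix of $\Om_w$ lies in a flag-ample set $V_w\subseteq U$. Choose coordinates $(x,y)$ near $p$ such that the $\partial_{x_i}$ and $\partial_{y_\mu}$ induce these bases at $p$. Let $\mathscr R_w\subseteq\mathscr R(U)$ consist of the jets over this chart whose plane is graphical and belongs to $\mathscr N$, and whose curvature matrix \eqref{curv} lies in $V_w$. This set is open, so $F^{-1}(\mathscr R_w)$ is an open neighbourhood of $w$.

Triangulate $W$ so finely that each closed top-dimensional simplex $\Delta$ lies in one of these neighbourhoods, and either lies in $O$ or is disjoint from $Z'$. Denote the corresponding sets by $\mathscr R_\Delta$ and $V_\Delta$. Let $K\subseteq O$ be the union of those $\Delta$ which meet $Z'$, and let $\Sigma$ be the codimension 1 skeleton.

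\emph{The skeleton.} Apply Theorem \ref{HAT} with $\Sigma_0=\Sigma\cap K$. The diffeotopy fixes the boundary of each simplex of $K$. It therefore preserves $K$, and $K\cap h_1(\Sigma)=\Sigma_0$. Hence the germ of $F$ along $K$ and the germ of $\widetilde F$ along $h_1(\Sigma)$ combine to give a holonomic section near $K\cup h_1(\Sigma)$, which we again call $\widetilde F$.

Identify a neighbourhood of the image of $F$ with a vector bundle over $W$ having $F$ as its zero section. Put $F_t=t\chi\widetilde F$, where $\chi$ is a cut-off function supported in the domain of $\widetilde F$ and equal to 1 near $K\cup h_1(\Sigma)$. The triangulation is locally finite, and $F(\Delta)$ is a compact subset of $\mathscr R_\Delta$. So, if $\varepsilon$ and $\delta$ were chosen small enough, then
\[
F_t\big(h_1(\Delta)\big)\subset\mathscr R_\Delta\qquad\text{for all $\Delta$ and all }t\in[0,1].
\]
Thus $F_t$ induces a homotopy of formal $U$-distributions, with graphs in $\mathscr N$ and constant near $K$. Its endpoint $(\xi',\Om')$ is holonomic near $K\cup h_1(\Sigma)$.

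\emph{The cells.} Let $\Delta\not\subseteq K$ and put $W_0=h_1(\operatorname{int}\Delta)$. In the chart attached to $\Delta$, the distribution $\xi'$ is graphical over $h_1(\Delta)$, and the matrix of $\Om'$ takes values in $V_\Delta$. Moreover $(\xi',\Om')|_{W_0}$ is holonomic outside a compact subset of $W_0$. Proposition \ref{local} makes it holonomic on all of $W_0$, by a compactly supported homotopy with graphs in $\mathscr N$. The cells are disjoint and locally finite, so these homotopies can be performed simultaneously.
\end{proof}

Flag-ample sets will be built one dimension at a time, using the following lemma.

\begin{Lem}\label{extend}
Let $V\subseteq S_{k-1}$ be flag-ample and let $U\subseteq S_k$ be open. Suppose that $U_\si$ is ample for every $\si\in V$, and that one of the following holds:
\begin{enumerate}
\item[(a)] $U_\si$ is non-empty and connected for every $\si\in V$;
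\item[(b)] $U$ is a class and $V$ lies in a single $G_{k-1}$-orbit.
\end{enumerate}
Then $U\cap\pi^{-1}(V)$ is flag-ample.
\end{Lem}

\begin{proof}
For $j=k-1$, the required ampleness is a hypothesis. Let $j<k-1$ and $\tau\in S_j$. Let $C$ be a component of $U\cap\pi^{-1}(V)\cap\pi_j^{-1}(\tau)$, and let $C'$ be the component of $V\cap\pi_j^{-1}(\tau)\subset S_{k-1}$ which contains $\pi(C)$. We claim that $\pi(C)=C'$.

In case (a), the map $U\cap\pi^{-1}(C')\to C'$ is an open surjection with connected fibres and connected base. Its domain is therefore connected, and so equals $C$. In case (b), let $z\in C$. Orbit maps are fibre bundles, so any path in $C'$ starting at $\pi(z)$ has the form $g_t\cdot\pi(z)$, for a path $g_t$ in $G_{k-1}$ starting at the identity. The path $g_t\cdot z$ is a lift of it which lies in $C$. This proves the claim.

It follows that $C$ contains a whole component of the slice over each $\si\in C'$. These slices are ample, so $\Conv(C)\supseteq\pi^{-1}(C')$. Hence $\Conv(C)\supseteq\pi^{-1}(\Conv C')$, and this is the whole fibre over $\tau$ because $V$ is flag-ample.
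\end{proof}

By Theorem \ref{criterion}, Theorems \ref{main} and \ref{stable} are reduced to the following algebraic statement, whose proof takes up the remaining sections.

\begin{Lem}\label{key}
The following classes are admissible:
\begin{enumerate}
\item the classes $\cH(m,r)$ and $\cK(l,d)$ of Theorem \ref{main}(1) and (2);
\item the classes of Theorem \ref{main}(3);
\item all stable classes which are not fat.
\end{enumerate}
\end{Lem}

\section{Lemma \ref{key}(1): the admissibility of $\cH(m,r)$ and $\cK(l,d)$}\label{sec5}

Let $c=2$. The class $\cK(0,0)=S_1$ is admissible, so Lemma \ref{key}(1) follows by induction on the rank from the next two lemmas.

\begin{Lem}\label{evenstep}
Let $m\ge1$. If all the classes $\cK(m-1,d)$ are admissible, then so are all the classes $\cH(m,r)$.
\end{Lem}

\begin{proof}
Let $z\in\cH(m,r)$, and let $N_1,\dots,N_r\subseteq\R^{2m}$ be the kernels at the real roots. Fix a real $\mu$ such that $z_\mu$ is non-degenerate. Choose a covector $\theta$ such that, for every $i$:
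\begin{enumerate}
\item[(i)] $\theta|_{N_i}\ne0$;
\item[(ii)] if $m>1$, then $\theta$ does not lie in the 2-plane $z_\mu(N_i,\cdot)$.
\end{enumerate}
These conditions exclude only finitely many proper subspaces. Change basis so that $\theta=\theta^{2m}$, and put $\si=\pi(z)$.

By (i), $\si_\la$ has rank $2m-2$ at each real root. At all other real $\la\ne0$ this is automatic. So $f_\si$ has no real root. By \eqref{up}, $f_\si$ divides $\Pf_z$, and hence $\deg f_\si\le m-r$. Therefore $d=\ind\si$ satisfies $d\ge r-1$.

Moreover, $d\ge1$ if $m>1$. Otherwise $u_\si$ would be a constant vector $u\ne0$, and $z_\la(u,\cdot)=\ell(\la)\theta$ for some real linear form $\ell$. Evaluating at a real root of $\ell$ would show that $u\in N_i$ for some $i$. Evaluating at $\mu$ would then contradict (ii).

Thus $\si$ belongs to the admissible class $\cK(m-1,d)$. After acting on $z$ by $G_{2m-1}$, we may assume that $\si$ lies in a flag-ample set $V\subseteq\cK(m-1,d)$. Let $\si'\in V$ have index $d'$. Then $d'+1\ge r$ and $d'+1\equiv m\equiv r\pmod2$. Since $f_{\si'}$ has no real root, \eqref{up} gives
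\[
\cH(m,r)_{\si'}=\big\{\nu\ \big|\ \nu_\la(u_{\si'}(\la))\in\cP_{d'+1}^{\,r}\big\}.
\]
By Lemmas \ref{index} and \ref{binary}(2), this slice is non-empty, connected and ample. By Lemma \ref{extend}(a), the set $\cH(m,r)\cap\pi^{-1}(V)$ is flag-ample, and it contains $z$.
\end{proof}

\begin{Lem}\label{oddstep}
Let $l\ge1$. If all the classes $\cH(l,r)$ are admissible, then so are all the classes $\cK(l,d)$.
\end{Lem}

\begin{proof}
Let $\si\in\cK(l,d)$ and put $r=\ind\si\ge d\geq 1$. By Lemma \ref{index}, there is a covector $\theta$ such that $\theta(u_\si)$ has $r$ distinct real roots. Change basis so that $\theta=\theta^{2l+1}$. Then $\pi(\si)\in\cH(l,r)$, by \eqref{down}. After acting on $\si$ by $G_{2l}$, we may assume that $\pi(\si)$ lies in a flag-ample set $V\subseteq\cH(l,r)$.

Let $\tau\in V$ have real roots $\la^{(1)},\dots,\la^{(r)}$, with kernels $N_1,\dots,N_r$. Consider $\si'=\tau+\nu\wedge\theta^{2l+1}$. The form $\si'_\la$ has rank $2l$ for every real $\la\ne0$ if and only if
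\begin{equation}\label{thin}
\nu_{\la^{(i)}}\big|_{N_i}\ne0\qquad\text{for }i=1,\dots,r.
\end{equation}
If \eqref{thin} holds, then $f_{\si'}$ has no real root, and it divides $\Pf_\tau$ by \eqref{down}. Hence $\deg f_{\si'}\le l-r$, and so $\ind\si'\ge r\ge d$. The slice $\cK(l,d)_\tau$ is therefore defined by \eqref{thin} alone. It is the complement of $r$ linear subspaces of codimension 2, so it is non-empty, connected and ample. By Lemma \ref{extend}(a), the set $\cK(l,d)\cap\pi^{-1}(V)$ is flag-ample, and it contains $\si$.
\end{proof}

\section{Lemma \ref{key}(2): the admissibility of arbitrary hyperbolic classes}\label{sec6}

\begin{proof}[Proof of Lemma \ref{key}(2)]
Let $U$ be as in Theorem \ref{main}(3), and put $\mathcal V=\{\Pf_z\mid z\in U\}$. This set is $\GL(2;\R)$-invariant. By Lemma \ref{normal}, a symbol lies in $U$ if and only if its Pfaffian lies in $\mathcal V$.

Let $z\in U$, and let $N_1,\dots,N_m\subseteq\C^{2m}$ be the kernels at all of its roots. Choose a real covector which is non-zero on every $N_i$, and change basis so that it is $\theta^{2m}$. Then $\pi(z)_\la$ has rank $2m-2$ for every complex $\la\ne0$. So $v_{\pi(z)}$ has no root, and $\pi(z)\in\cK(m-1,m-1)$. By Lemma \ref{key}(1), after acting on $z$ by $G_{2m-1}$ we may assume that $\pi(z)$ lies in a flag-ample set $V\subseteq\cK(m-1,m-1)$.

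For each $\si\in V$, the map $\nu\mapsto\Pf_{\si+\nu\wedge\theta^{2m}}$ is a linear surjection onto $\cP_m$, by \eqref{up} and Lemma \ref{index}. It sends the open set $U_\si$ onto $\mathcal V$, so $\mathcal V$ is open. Let $\mathcal C$ be the component of $\mathcal V$ containing $\Pf_z$. It is ample by Lemma \ref{binary}(1). Let $U'\subseteq U$ be the open set of symbols with Pfaffian in $\mathcal C$. For $\si\in V$, the slice $U'_\si$ is the preimage of $\mathcal C$ under a linear surjection, so it is non-empty, connected and ample. By Lemma \ref{extend}(a), the set $U'\cap\pi^{-1}(V)$ is flag-ample, and it contains $z$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{exist}]
Fix $z\in U$. By Lemma \ref{normal}, $z$ is preserved by $\SL(2;\R)^r\times\SL(2;\C)^s$, acting on $\R^{2m}\cong(\R^2)^r\oplus(\C^2)^s$ factor by factor and trivially on $\R^c=\R^2$. Given a splitting of $TM$ as in the statement, $z$ therefore defines a formal $U$-distribution with $\xi=\bigoplus L_i\oplus\bigoplus E_j$. Theorem \ref{main}(3) deforms it to a holonomic one.

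Conversely, let $\xi$ be a $U$-distribution on a simply connected manifold $M$, and put $Q=TM/\xi$. The roots of the Pfaffian form a covering of $M$, which must be trivial. So the linear factors of the Pfaffian span $m$ line subbundles of $Q\otimes\C$, which are real or occur in conjugate pairs. Every real line bundle over $M$ is trivial. Since $r\ge1$, one of the factors gives a real line subbundle $Q_0\subset Q$, and hence $Q$ is trivial. Each non-real line subbundle projects isomorphically onto $(Q/Q_0)\otimes\C$, so it is trivial too. The factors $\ell_i$ of Lemma \ref{normal} can thus be chosen globally. The resulting area forms $\omega_i$ exhibit $\xi$ as a sum of $r$ bundles with structure group $\SL(2;\R)$ and $s$ bundles with structure group $\SL(2;\C)$. Reducing to maximal compact subgroups gives the splitting.
\end{proof}

\section{Lemma \ref{key}(3): the admissibility of stable classes}\label{sec7}

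A stable class is a single orbit, so it is admissible as soon as it contains one non-empty flag-ample set. The main work is for $c\ge3$. For $\binom j2\le c$, let $I_j\subseteq S_j$ be the set of injective symbols. It is a single $G_j$-orbit, and it is open and dense.

\begin{Lem}\label{inj}
If $c\ge3$ and $\binom j2\le c$, then $I_j$ is flag-ample.
\end{Lem}

\begin{proof}
We have $I_1=S_1$. Let $j\ge2$ and $\si\in I_{j-1}$. Split $\R^c=\operatorname{im}\si\oplus\R^{c'}$, and note that $c'\ge\max(j-1,2)$. The slice $(I_j)_\si$ is the product of $\Hom(\R^{j-1},\operatorname{im}\si)$ with the set of injective maps $\eta:\R^{j-1}\to\R^{c'}$. Each of its components contains a point $(0,\eta)$, whose average over $\SO(c')$ is zero. So the slice is ample, by Lemma \ref{average}. Since $I_j\subseteq\pi^{-1}(I_{j-1})$, the result follows by induction from Lemma \ref{extend}(b).
\end{proof}

The next statement does not require stability.

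\begin{Lem}\label{high}
Let $k\ge3$ and $c\ge\max\big(3,\binom{k-1}2\big)$. If $U\subseteq S_k$ is a class containing no fat symbol, then $U\cap\pi^{-1}(I_{k-1})$ is non-empty and flag-ample.
\end{Lem}

\begin{proof}
The set is non-empty because $I_{k-1}$ is dense. By Lemmas \ref{inj} and \ref{extend}(b), it remains to show that $U_\si$ is ample for $\si\in I_{k-1}$. Write $\B=\R^{k-1}$, and use $\si$ to split $\R^c=\Lambda^2\B\oplus\R^{c'}$. Points of the slice are then pairs
\[
\nu=(\beta,\eta)\in(\B^*\otimes\Lambda^2\B)\oplus(\B^*\otimes\R^{c'}).
\]
The group $\Gamma$ of Lemma \ref{average} contains $\SL(\B)$, acting on both $\B$ and $\Lambda^2\B$. It also contains the shears $(\beta,\eta)\mapsto(\beta+T\eta,\eta)$, for $T\in\Hom(\R^{c'},\Lambda^2\B)$.

If $\dim\B\ne3$, then $\SO(\B)$ fixes no non-zero tensor of order 1 or 3. Every point thus has average zero, and Lemma \ref{average} applies.

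Now let $\dim\B=3$. Use the volume form to identify $\Lambda^2\B\cong\B^*$, so that $\beta$ is a bilinear form on $\B$. The $\SO(\B)$-average of $(\beta,\eta)$ vanishes if and only if $\tr\beta=0$. So it suffices to find a point with $\tr\beta=0$ in each component $C$ of $U_\si$. If $c'>0$, take a point of $C$ with $\eta\ne0$ and apply a suitable shear. If $c'=0$, then $(\R^c)^*\cong\B$ and $v_\si(\la)=\la$, so by \eqref{up} the Pfaffian is $\beta(\la,\la)$. Take $\beta\in C$ with non-degenerate symmetric part. As $U$ contains no fat symbol, this symmetric part is indefinite. Some element of $\SL(\B)$ therefore makes it trace-free.
\end{proof}

\begin{Lem}\label{five}
If $k=5$ and $c\in\{3,4\}$, then every stable class $U$ is admissible.
\end{Lem}

\begin{proof}
Let $J\subset S_4$ be the set of symbols whose Pfaffian, a quadratic form on $(\R^c)^*$, is non-degenerate and indefinite. The wedge product gives $\Lambda^2(\R^4)^*$ an inner product of signature $(3,3)$, and $\SL(4;\R)\to\SO_0(3,3)$ is a double cover with kernel $\{\pm1\}$. For $\si\in J$, the forms $\si_\la$ fill out a non-degenerate $c$-dimensional subspace $L_\si$. The $\SO_0(3,3)$-orbit of a non-degenerate subspace is open in the Grassmannian. So the $G_4$-orbit of $\si$ is a stable class. It is not fat, and so it is admissible by Lemma \ref{high}.

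Next we show that $U_\si$ is ample for $\si\in J$. As $c\ge3$, the space $L_\si$ contains a definite 2-plane. The rotations of this plane through angles $t\in[0,2\pi]$ preserve $L_\si$, and lift to a path $g_t$ in $\SL(4;\R)$ from $1$ to $-1$. There is a unique path $g_t'$ in $\GL(c;\R)$ such that $(g_t,g_t')$ fixes $\si$, and it begins and ends at $1$. Hence $(-1,1)$ lies in the group $\Gamma$ of Lemma \ref{average}. This element acts by $\nu\mapsto-\nu$, so $U_\si$ is ample.

By Lemma \ref{extend}(b), it remains to find one $z\in U$ whose restriction to some hyperplane lies in $J$. If $c=4$, then $J$ is dense, because a 4-dimensional subspace cannot be definite in signature $(3,3)$. So $J$ meets the open set $\pi(U)$.

Let $c=3$. Consider the linear map from covectors on $\R^5$ to quadratic forms on $(\R^3)^*$ given by
\[
\theta\longmapsto P_\theta,\qquad\text{where}\quad\theta\wedge z_\la\wedge z_\la=P_\theta(\la)\,\theta^1\wedge\dots\wedge\theta^5.
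\]
For $\theta\ne0$, the form $P_\theta$ is a non-zero multiple of the Pfaffian of $z|_{\ker\theta}$. We impose two Zariski-open conditions on $z$: that the image of this map contain a non-degenerate form, and that it have dimension at least 2. The first holds whenever $\pi(z)\in J$. The second holds whenever two of the $z_\la$ have rank 4 and different kernels. So each condition is satisfied on a dense open set, and some $z\in U$ satisfies both. For this $z$, the image contains a non-zero trace-free form, which takes both signs. A small perturbation within the image is then non-degenerate and indefinite, as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}(3)]
Let $U\subset S_k$ be stable and not fat.

Suppose that $c=1$. Then $k=2l+1$, and $U$ consists of the 2-forms of rank $2l$; this is McDuff's case. For $1\le j\le k$, let $V_j\subseteq S_j$ be the set of forms of rank at least $2(j-l-1)$. Then $V_1=S_1$, $V_k=U$ and $\pi(V_j)\subseteq V_{j-1}$. Let $\si\in V_{j-1}$. The slice $(V_j)_\si$ is the whole space unless $\si$ has rank $2(j-l-2)$. In that case it is the complement of $\{\nu\mid\nu|_{\ker\si}=0\}$, which has codimension $2l+3-j\ge2$. By Lemma \ref{extend}(a) and induction, $U$ is flag-ample.

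Suppose that $c=2$. If $k=2l+1$, the Kronecker normal form shows that $\cK(l,l)$ is a single dense orbit (\cite[Thm.\ 6.8]{Gau}; see also \cite[\S1]{JZ}). So $U=\cK(l,l)$, which is admissible. If $k$ is even, then $U$ meets, and hence lies in, the dense invariant set of symbols whose Pfaffian has distinct roots. As $U$ is not fat, one root is real, and Lemma \ref{key}(2) applies.

Finally, suppose that $c\ge3$, so that $k\ge3$. If $c\ge\binom{k-1}2$, apply Lemma \ref{high}. Otherwise $k\ge5$ and $3\le c\le\binom k2-3$. Since $U$ is stable, the group $\GL(k;\R)$ has an open orbit on $\Gr_c(\Lambda^2(\R^k)^*)$, where scalars act trivially. Thus
\[
k^2-1\ \ge\ c\left(\tbinom k2-c\right)\ \ge\ 3\left(\tbinom k2-3\right).
\]
Comparing the outer terms gives $k^2-3k-16\le0$, so $k=5$. The first inequality then excludes $c=5$. Hence $c\in\{3,4\}$, and Lemma \ref{five} applies.
\end{proof}

\begin{Rk}\label{fatlist}
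The same count identifies the fat stable classes. For these $k$ is even, and $c\le k-1$ because $z(u,\cdot)$ is surjective for every $u\ne0$. The case $c=1$ is that of contact structures. If $c=2$ and $k=2m$, fatness forces $m$ to be even, while cross-ratios rule out open orbits for $m\ge4$; so $k=4$. If $c\ge3$, then $\binom{k-1}2\le c\le k-1$. So $(k,c)=(4,3)$ and the Pfaffian is definite, which is the quaternionic contact case.
\end{Rk}

This completes the proof of Theorem \ref{stable}.

\end{document}
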